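# Positive operators arising asymptotically from power bounded operators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal H$ be a complex Hilbert space and $\mathcal B(\mathcal H)$ the algebra of bounded operators on it. An operator $T$ is *power bounded* if $\sup_{n\in\mathbb N}\|T^n\|<\infty$. Sz.-Nagy [10] proved that $T$ is similar to a unitary operator exactly when it is invertible and both $T$ and $T^{-1}$ are power bounded. His proof attaches to $T$ and a Banach limit $L$ the positive operator $A_{T,L}$ given by
$$\langle A_{T,L}x,y\rangle=\operatorname*{L-lim}_{n\to\infty}\langle T^nx,T^ny\rangle\qquad(x,y\in\mathcal H).$$
It is called the *$L$-asymptotic limit* of $T$, and it underlies the theory of isometric asymptotes [8].

If the means $\frac1n\sum_{j=1}^nT^{*j}T^j$ converge in the weak operator topology (WOT), their limit $A_{T,C}$ is the *Cesàro asymptotic limit* of $T$. This can happen without power boundedness. For a contraction, both limits equal the limit of $T^{*n}T^n$ in the strong operator topology (SOT). The general properties of these limits are collected in [9].

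Which positive operators occur in this way? Gehér answered this for contractions and for matrices. We write $\mathcal H(\omega)$ for the spectral subspace of the positive operator $A$ belonging to a Borel set $\omega$, and $\operatorname{rank}A=\dim(\operatorname{ran}A)^-$. We say that $T$ is of class $C_{\cdot0}$ if $T^{*n}\to0$ in SOT.

**Theorem 1.1** (Gehér [4]; [7, Theorems 2.3 and 2.4]). *Let $\mathcal H$ be infinite dimensional. A positive contraction $A$ is the asymptotic limit of a contraction $T$ if and only if $\dim\mathcal H(]\delta,1])=\dim\mathcal H(]0,1])$ for all $0\le\delta<1$. In this case $T$ can be chosen so that $T^{*n}T^n\to A$ in norm. It can also be taken of class $C_{\cdot0}$ if $\dim\ker(A-I)$ is zero or infinite.*

**Theorem 1.2** (Gehér [5]; [7, Theorems 3.1–3.3]). *Every power bounded matrix $T$ satisfies $A_{T,L}=A_{T,C}$ for all $L$. A positive semidefinite $d\times d$ matrix with non-zero eigenvalues $t_1,\dots,t_k$ ($k\ge1$, counted with multiplicity) is such a limit if and only if $\sum_j1/t_j=k$ in the case $k=d$, and $\sum_j1/t_j\le k$ in the case $k<d$.*

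For power bounded operators on infinite dimensional spaces, he showed that a non-zero limit has norm at least $1$ [5]. In [6] he described the limits of contractions that are similar to unitary operators, and asked the following (Questions 2–5 of the arXiv version; see also [7, Section 4.1]).

- (Q1) Which positive operators are $L$-asymptotic limits of power bounded operators?
- (Q2) Which are $L$-asymptotic limits of operators similar to unitary operators?
- (Q3) If the essential spectrum of an $L$-asymptotic limit is $\{t\}$ with $t>0$, must $t=1$?
- (Q4) Is it impossible for an $L$-asymptotic limit to be compact and injective?

As far as we know, these questions have remained open. We answer all four.

In Section 2 we extend Theorem 1.1 to all power bounded operators, on spaces of any dimension and with the optimal bound for the powers. This settles (Q1), (Q3) and (Q4). In Section 3 we solve (Q2). We also determine the limits that come from the similarity orbit of any given non-diagonal unitary operator on a separable space.

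The idea of realizing $A$ by an operator of the form $A^{-1/2}VA^{1/2}$ with a shift $V$ is Gehér's [4, 6]. His shifts move reducing subspaces of $A$. Ours move subspaces on which only the *compression* of $A$ is close to $I$, so $1$ need not belong to the spectrum of $A$. The inductive choice of such subspaces is a standard tool in the theory of the essential numerical range; see [3, 1]. Theorem 1.1 is not used below, and Theorem 1.2 is needed only for limits of finite rank.

## 2. Asymptotic limits of power bounded operators

### 2.1. Statements of the main results

We denote by $\underline r(A)$ the minimum of the spectrum of $A$. The minimum and maximum of the essential spectrum $\sigma_e(A)$ are denoted by $\underline r_e(A)$ and $r_e(A)$. Our main result reads as follows.

**Theorem 2.1.** *Let $A\in\mathcal B(\mathcal H)$ be a positive operator of infinite rank. The following four conditions are equivalent:*

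- (i) *$A=A_{T,L}$ for some power bounded $T$ and some Banach limit $L$,*
- (ii) *$A=A_{T,C}$ for some $T\in\mathcal B(\mathcal H)$,*
- (iii) *there is a $T\in\mathcal B(\mathcal H)$ with $\sup_{n\in\mathbb N}\|T^n\|^2=\|A\|$ and $\|T^{*n}T^n-A\|\to0$,*
- (iv) *for every $0<\delta<1$,*
$$\dim\mathcal H([0,1+\delta[)\ge\operatorname{rank}A\quad\text{and}\quad\dim\mathcal H(]1-\delta,\infty[)\ge\operatorname{rank}A.\tag{2.1}$$

*Moreover, given $0<q<1$, the operator in (iii) can be chosen so that $\|T^{*n}T^n-A\|\le q^n$ for all $n\in\mathbb N$. At the same time it can be taken of class $C_{\cdot0}$, unless $\|A\|=1$ and $0<\dim\ker(A-I)<\infty$.*

On a separable space, condition (iv) says precisely that
$$\underline r_e(A)\le1\le r_e(A).\tag{2.2}$$

Limits of finite rank obey the same rule as singular matrices.

**Theorem 2.2.** *Let $\mathcal H$ be infinite dimensional, and let $A$ be a positive operator of finite rank $k\ge1$ with non-zero eigenvalues $t_1,\dots,t_k$. Then each of the conditions (i) and (ii) of Theorem 2.1 is equivalent to $\sum_j1/t_j\le k$.*

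Together with Theorem 1.2, these results answer (Q1) in every dimension. Since always $\|A_{T,L}\|\le\sup_n\|T^n\|^2$, the bound in (iii) is optimal, and we obtain the next corollary at once.

**Corollary 2.3.** *Let $L$ be any Banach limit.*

- (i) *Let $M\ge1$. A positive operator $A$ of infinite rank equals $A_{T,L}$ for some $T$ with $\sup_n\|T^n\|\le M$ if and only if $\|A\|\le M^2$ and (2.1) holds for all $0<\delta<1$.*
- (ii) *If $\sigma_e(A_{T,L})=\{t\}$ with $t>0$, then $t=1$.*
- (iii) *If $A_{T,L}$ is compact, then it has finite rank.*

Points (ii) and (iii) answer (Q3) and (Q4) affirmatively. Theorem 1.1 is contained in the case $\|A\|\le1$ of our theorems. Indeed, the first inequality of (2.1) is then automatic, and the condition of Theorem 2.2 says that $A$ is a projection.

### 2.2. Proofs

Let $\kappa$ be an infinite cardinal. We call a set of vectors *$\kappa$-large* if, for every set $G$ of fewer than $\kappa$ vectors, it has an element orthogonal to $G$. The unit sphere of a subspace of dimension at least $\kappa$ is $\kappa$-large. We begin with two lemmas. The first gives the necessary conditions, and the second drives all our constructions.

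**Lemma 2.4.** *Let $\mathcal M$ be a subspace of dimension at least $\kappa$, let $E$ be an orthogonal projection with $\operatorname{rank}E<\kappa$, and let $X_n\colon\mathcal M\to\mathcal H$ ($n\in\mathbb N$) be bounded operators. If $\operatorname{rank}E$ is finite, assume also that $\sup_n\|X_n\|<\infty$. Then for every Banach limit $L$ and every $\eta>0$ there is a unit vector $z\in\mathcal M$ such that the sequence $\|EX_nz\|^2$ is bounded and its $L$-limit is less than $\eta$.*

*Proof.* Let $\{e_i\}$ be an orthonormal basis of $\operatorname{ran}E$. If it is infinite, there are fewer than $\kappa$ vectors $X_n^*e_i$, and we take $z$ orthogonal to all of them.

If it has $d<\infty$ elements, then any orthonormal $z_1,\dots,z_p\in\mathcal M$ satisfy
$$\sum_{j=1}^p\|EX_nz_j\|^2\le\sum_i\|X_n^*e_i\|^2\le d\sup_m\|X_m\|^2.$$
Apply $L$. If $p$ is large enough, one of the $z_j$ is suitable. ∎

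**Lemma 2.5.** *Let $X\in\mathcal B(\mathcal H)$ be self-adjoint.*

- (i) *Let $J\subseteq\mathbb R$ be an interval, possibly a single point. Suppose that the spectral subspaces of $X$ belonging to the half-lines $J+[0,\infty[$ and $J-[0,\infty[$ both have dimension at least $\kappa$. Then the unit vectors $x$ with $\langle Xx,x\rangle\in J$ form a $\kappa$-large set.*
- (ii) *Let $\{\mathcal S_k\}$ be a countable family of $\kappa$-large sets of unit vectors. Then there is an orthonormal system of vectors $x_{k,\alpha}\in\mathcal S_k$ ($\alpha<\kappa$) with $\langle Xx_{k,\alpha},x_{l,\beta}\rangle=0$ whenever $(k,\alpha)\ne(l,\beta)$.*

*Proof.* (i): Let $G$ be a set of fewer than $\kappa$ vectors. Both spectral subspaces contain unit vectors orthogonal to $G$. The values of $\langle Xx,x\rangle$ on the unit sphere of $G^\perp$ form an interval. This interval meets both half-lines, so it meets $J$.

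(ii): Well-order the pairs $(k,\alpha)$ so that each has fewer than $\kappa$ predecessors. Recursively choose $x_{k,\alpha}\in\mathcal S_k$ orthogonal to $x_{l,\beta}$ and $Xx_{l,\beta}$ for all preceding pairs $(l,\beta)$. ∎

A system as in (ii) will be called *$X$-diagonal*.

The two kinds of limits can be treated together. If $A=A_{T,C}$, fix a Banach limit $L_0$. For every sequence with bounded Cesàro means, let $\operatorname{L-lim}$ denote the $L_0$-limit of these means. This functional is positive and linear, and its restriction to $\ell^\infty$ is a Banach limit. Thus, whether $A=A_{T,L}$ or $A=A_{T,C}$, we have
$$\operatorname*{L-lim}_{n\to\infty}\|T^nx\|^2=\langle Ax,x\rangle\quad(x\in\mathcal H),\qquad T^*AT=A.\tag{2.3}$$
The second equation holds because Banach limits and Cesàro limits are shift-invariant. Consequently there is an isometry $V$ on $\mathcal R:=(\operatorname{ran}A)^-$ with $VA^{1/2}=A^{1/2}T$.

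Now we are ready to prove the main theorem.

*Proof of Theorem 2.1.* Put $\kappa=\operatorname{rank}A$. Clearly (iii) implies (i) and (ii).

**(i) or (ii) ⟹ (iv).** Fix $0<\delta<1$. First let $E$ be the projection onto $\mathcal H(]1-\delta,\infty[)$. Since $A\le(1-\delta)I+A^{1/2}EA^{1/2}$, we have
$$\langle Ax,x\rangle=\langle AT^nx,T^nx\rangle\le(1-\delta)\|T^nx\|^2+\|EV^nA^{1/2}x\|^2.$$
By (2.3), the inequality $\delta\|z\|^2\le\operatorname{L-lim}\|EV^nz\|^2$ holds for $z\in\operatorname{ran}A^{1/2}$. By continuity it holds for all $z\in\mathcal R$. Lemma 2.4 gives $\operatorname{rank}E\ge\kappa$.

Next let $E$ be the projection onto $\mathcal H([0,1+\delta[)$, and suppose that $\operatorname{rank}E<\kappa$.

We claim that $T$ is power bounded if $\operatorname{rank}E$ is finite. Only case (ii) needs a proof. Here $\ker A$ is finite dimensional, and $A\ge\gamma I$ on $\mathcal R$ for some $\gamma>0$. By (2.3), $\ker A$ is invariant for $T$, so
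$$T=\begin{pmatrix}T_0&R\\0&T_1\end{pmatrix}\in\mathcal B(\ker A\oplus\mathcal R).$$
For $x\in\mathcal R$ we have $\gamma\|T_1^nx\|^2\le\langle AT^nx,T^nx\rangle=\langle Ax,x\rangle$, so $T_1$ is power bounded. The Cesàro means of the squared Hilbert–Schmidt norms of $T_0^n$ tend to $0$. Hence $\|T_0^n\|<1$ for some $n$, and therefore $\sum_n\|T_0^n\|<\infty$. The upper right entry of $T^n$ is $\sum_{j=0}^{n-1}T_0^{n-1-j}RT_1^j$, and the claim follows.

The subspace $\ker E=\mathcal H([1+\delta,\infty[)$ has dimension $\kappa$. By Lemma 2.4 it contains a unit vector $x$ with $\operatorname{L-lim}\|ET^nx\|^2<\delta$. From $A\ge(1+\delta)(I-E)$ we get
$$\langle Ax,x\rangle=\langle AT^nx,T^nx\rangle\ge(1+\delta)\big(\|T^nx\|^2-\|ET^nx\|^2\big).$$
Taking the $L$-limit gives $\delta\langle Ax,x\rangle<(1+\delta)\delta$. This contradicts $\langle Ax,x\rangle\ge1+\delta$.

**(iv) ⟹ (iii).** Fix $0<q<1$ and put $a=\|A\|$. By (iv), $a\ge1$. It suffices to construct $T$ with
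$$\|T^n\|^2\le a,\qquad\|T^{*n}T^n-A\|\le q^n\qquad(n\in\mathbb N),$$
since then $\|T^n\|^2\to a$. We check the $C_{\cdot0}$ property along the way. There are two cases.

*Case 1: $\dim\mathcal H([1,\infty[)\ge\kappa$.* Put $\varepsilon_k=q^k/a$. By Lemma 2.5 there is an $A$-diagonal system $\{x_{k,\alpha}\colon k\in\mathbb N,\ \alpha<\kappa\}$ with $\langle Ax_{k,\alpha},x_{k,\alpha}\rangle\in[1,1+\varepsilon_k[$. Set
$$y_{k,\alpha}=\langle Ax_{k,\alpha},x_{k,\alpha}\rangle^{-1/2}x_{k,\alpha},\qquad z_{k,\alpha}=A^{1/2}y_{k,\alpha}.$$
The $y_{k,\alpha}$ are orthogonal, with $1-\varepsilon_k\le\|y_{k,\alpha}\|^2\le1$. The $z_{k,\alpha}$ form an orthonormal system in $\mathcal R$. Complete it to an orthonormal basis of $\mathcal R$ by vectors $z_{0,\alpha}$, where $\alpha$ runs through a subset of $\kappa$.

Define a contraction $Y\colon\mathcal R\to\mathcal H$ by $Yz_{k,\alpha}=y_{k+1,\alpha}$, and let $T=YA^{1/2}$. The operator $W=A^{1/2}Y\in\mathcal B(\mathcal R)$ maps $z_{k,\alpha}$ to $z_{k+1,\alpha}$, so it is a unilateral shift. We have
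$$T^n=YW^{n-1}A^{1/2},\qquad YW^{n-1}z_{k,\alpha}=y_{k+n,\alpha}.$$
Thus $(YW^{n-1})^*YW^{n-1}$ is diagonal with entries in $[1-\varepsilon_n,1]$, and
$$(1-\varepsilon_n)A\le T^{*n}T^n\le A.$$
Both estimates follow. Moreover, $T^{*n}=A^{1/2}W^{*(n-1)}Y^*\to0$ in SOT.

*Case 2: $\dim\mathcal H([1,\infty[)<\kappa$.* Take a sequence $\theta_1>\theta_2>\dots>0$ with $\theta_j^2\le q^j$. If $a>1$, put $c=\sqrt{q/a}$ and require also that
$$4a\Big(\sum_{j=1}^\infty c^{-j}\theta_j\Big)^2\le a-1.\tag{2.4}$$
Let $s_0=0$ and $s_j=1/(1+\theta_j^2)$ for $j\ge1$, and set
$$\mathcal R_0=\mathcal H([1,\infty[),\qquad\mathcal R_k=\mathcal H(]s_{k-1},s_k])\ \ (k\ge1),\qquad\mathcal N_k=\mathcal H(]s_k,1[)\ \ (k\ge0).$$
Then $\mathcal R=\bigoplus_{k\ge0}\mathcal R_k$ and $\mathcal N_k=\bigoplus_{j>k}\mathcal R_j$. By (iv) and the assumption of this case, $\dim\mathcal N_k=\kappa$ for every $k$.

Lemma 2.5(ii), followed by normalization, gives orthogonal vectors $y_{k,\alpha}\in\mathcal N_{k+1}$ ($k\ge0$, $\alpha<\kappa$) such that the vectors $A^{1/2}y_{k,\alpha}$ are orthonormal. In particular, $\|y_{k,\alpha}\|^2\le1/s_{k+1}$.

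Define $Y\colon\mathcal R\to\mathcal H$ by mapping, for each $k$, an orthonormal basis of $\mathcal R_k$ injectively into $\{y_{k,\alpha}\colon\alpha<\kappa\}$. Then $Y$ is bounded and $Y^*AY=I_{\mathcal R}$. The operator $S=YA^{1/2}$ satisfies $S^*AS=A$, vanishes on $\ker A$, and maps $\mathcal R_k$ into $\mathcal N_{k+1}$. Hence
$$S^j\mathcal H\subseteq\mathcal N_j\qquad(j\in\mathbb N).\tag{2.5}$$
The subspaces $S\mathcal R_k$ are mutually orthogonal, and $\|S|\mathcal R_k\|^2\le s_k/s_{k+1}\le1$ for $k\ge1$. So $S$ restricts to a contraction on its invariant subspace $\mathcal R_0^\perp$.

On $\mathcal N_0$ consider the seminorm $|v|=\langle(I-A)v,v\rangle^{1/2}$. Since $I-A\le\theta_j^2A$ on $\mathcal N_j$, we obtain from (2.5) that
$$\|S^jh\|^2-\langle Ah,h\rangle=|S^jh|^2\le\theta_j^2\langle Ah,h\rangle\qquad(h\in\mathcal H,\ j\in\mathbb N).\tag{2.6}$$

Suppose first that $a=1$, so that $\mathcal R_0=\ker(A-I)$. Let $T=V_0\oplus(S|\mathcal R_0^\perp)$ with an isometry $V_0$ on $\mathcal R_0$. This is a contraction, and $\|T^{*n}T^n-A\|\le\theta_n^2\le q^n$ by (2.6). By (2.5) and $\bigcap_j\mathcal N_j=\{0\}$, the second summand is of class $C_{\cdot0}$. If $\mathcal R_0$ is infinite dimensional, we take a unilateral shift for $V_0$.

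Now suppose that $a>1$. Let $Q$ be the projection onto $\mathcal R_0$, put $d=\sqrt{1-c^2}$, and define
$$T=cQ+dSQ+S(I-Q).$$
The projection $Q$ commutes with $A$, and $QS=0$. Therefore
$$T^*AT=c^2AQ+d^2AQ+A(I-Q)=A.$$
By induction,
$$T^n=c^nQ+d\sum_{j=1}^nc^{n-j}S^jQ+S^n(I-Q).\tag{2.7}$$
Let $h$ be a unit vector, and write $T^nh=c^nQh+v_n$ with $v_n\in\mathcal N_0$. From (2.6) and (2.7) we get
$$|v_n|\le\sqrt a\Big(\sum_{j=1}^nc^{n-j}\theta_j+\theta_n\Big)\le2\sqrt a\,c^n\sum_{j=1}^\infty c^{-j}\theta_j.$$
Hence $|v_n|^2\le(a-1)c^{2n}$ by (2.4). Furthermore,
$$\|T^nh\|^2-\langle Ah,h\rangle=\langle(I-A)T^nh,T^nh\rangle=|v_n|^2-c^{2n}\langle(A-I)Qh,h\rangle.\tag{2.8}$$
The right-hand side is a difference of two numbers from $[0,(a-1)c^{2n}]$. Thus $\|T^{*n}T^n-A\|\le(a-1)c^{2n}\le q^n$.

The function $t\mapsto t-c^{2n}\max\{t-1,0\}$ is increasing, so
$$A-c^{2n}(A-I)Q\le\big(a-c^{2n}(a-1)\big)I.$$
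Together with (2.8), this gives $\|T^nh\|^2\le a$.

Finally, let $E_m$ be the projection onto $\mathcal N_m^\perp$. By (2.5) and (2.7),
$$\|E_mT^n\|\le c^n+\sum_{1\le j<m}c^{n-j}\|S^j\|\qquad(n\ge m).$$
So $T^{*n}x\to0$ for all $x$ in the dense set $\bigcup_m\mathcal N_m^\perp$. Since $T$ is power bounded, it is of class $C_{\cdot0}$. ∎

We proceed with the case of finite rank.

*Proof of Theorem 2.2.* Assume (i) or (ii). The isometry $V$ acts on the $k$-dimensional space $\mathcal R$, so it is unitary. Put $B=(A|\mathcal R)^{-1}$, and let $P_{\mathcal R}$ be the projection onto $\mathcal R$. For $z=A^{1/2}x$ we have
$$\|T^nx\|^2\ge\|P_{\mathcal R}T^nx\|^2=\langle BV^nz,V^nz\rangle.\tag{2.9}$$
Hence $\|z\|^2\ge\operatorname{L-lim}\langle BV^nz,V^nz\rangle$ for all $z\in\mathcal R$. Summing over an orthonormal basis of $\mathcal R$ gives $k\ge\operatorname{tr}B=\sum_j1/t_j$.

Conversely, apply Theorem 1.2 on a $(k+1)$-dimensional subspace containing $\mathcal R$, and let $T$ be zero on its orthogonal complement. ∎

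We close this section with two examples. In the first, $1$ is not even in the spectrum of the limit.

**Example 2.6.** Let $\mathcal K$ be infinite dimensional and $A=\frac12I\oplus2I$ on $\mathcal H=\mathcal K\oplus\mathcal K$. Take a unitary $Z\colon\mathcal H\to\mathcal K$, and put $Yh=\sqrt{2/3}\,Zh\oplus\sqrt{1/3}\,Zh$. Then $Y^*Y=Y^*AY=I$. So $T=YA^{1/2}$ satisfies $T^{*n}T^n=A$ for all $n\in\mathbb N$.

The second shows that the implication (i) ⟹ (iii) of Theorem 2.1 needs infinite rank.

**Example 2.7.** By Theorem 2.2, $A=\operatorname{diag}(3/4,3/2)\oplus0$ is an $L$-asymptotic limit. Suppose that $T^{*n}T^n\to A$ in WOT. Choose $n_i\to\infty$ such that the unitary matrices $V^{n_i}$ tend to $I$. Then (2.9) gives $B\le I$, although $4/3$ is an eigenvalue of $B$.

## 3. Asymptotic limits of operators similar to unitary operators

### 3.1. Statements of the results

If $T$ is similar to a unitary operator, then its powers are uniformly bounded from below, so $A_{T,L}$ is invertible. The answer to (Q2) is that this is the only additional restriction. However, the mode of convergence now depends on $A$.

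**Theorem 3.1.** *Let $\mathcal H$ be infinite dimensional, and let $A\in\mathcal B(\mathcal H)$ be positive and invertible. The following three conditions are equivalent:*

- (i) *$A=A_{T,L}$ for some $T$ similar to a unitary operator and some Banach limit $L$,*
- (ii) *$T^{*n}T^n\to A$ in WOT for some $T$ similar to a bilateral shift,*
- (iii) *(2.1) holds for all $0<\delta<1$.*

*Moreover, $A$ is the SOT limit of $T^{*n}T^n$ for some $T$ similar to a unitary operator if and only if $\dim\mathcal H(]1-\delta,1+\delta[)=\dim\mathcal H$ for all $\delta>0$. It is such a limit in norm only if $A=I$.*

On a separable space we can also prescribe the unitary operator. Put
$$\nu(A)=\min\{\dim\mathcal H(]0,1[),\ \dim\mathcal H(]1,\infty[)\}.$$

**Theorem 3.2.** *Let $\dim\mathcal H=\aleph_0$, and let $U$ be a unitary operator whose eigenvectors do not span $\mathcal H$. Put $m_\lambda=\dim\ker(U-\lambda I)$. For a positive invertible $A$ the following three conditions are equivalent:*

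- (i) *$A=A_{T,L}$ for some $T$ similar to $U$ and some Banach limit $L$,*
- (ii) *there is a $T$ similar to $U$ such that $A=A_{T,L}$ for every Banach limit $L$,*
- (iii) *(2.2) holds, and either $\nu(A)=\infty$ or*
$$\sum_{\lambda\in\sigma_p(U)}\max\{m_\lambda-\nu(A),0\}\le\dim\ker(A-I).\tag{3.1}$$

In particular, the similarity orbit of any one unitary operator without eigenvalues already produces every invertible $L$-asymptotic limit.

Gehér [6] proved that $\underline r(A)\in\sigma_e(A)$ whenever $A$ is the limit of a contraction similar to a unitary operator. Our last theorem is a quantitative extension of this fact. It shows that the bound $\|A\|$ of Theorem 2.1 cannot always be kept in the present class.

**Theorem 3.3.** *Let $\dim\mathcal H=\aleph_0$, let $A$ be positive and invertible, and put $\mu=\max\{\|A\|,\ \underline r_e(A)/\underline r(A)\}$.*

- (i) *If $T$ is similar to a unitary operator and $A_{T,L}=A$, then $\sup_{n\in\mathbb N}\|T^n\|^2\ge\mu$.*
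- (ii) *If $1\in\sigma_e(A)$ and $\eta>0$, then there is a $T$ similar to a unitary operator such that $T^{*n}T^n\to A$ in SOT and $\sup_{n\in\mathbb N}\|T^n\|^2\le\mu+\eta$.*

### 3.2. Proofs

Throughout we write $B=A^{-1}$ and $D=B-I$, and $\mathcal H_D(\omega)$ denotes a spectral subspace of $D$. If $V$ is unitary and $T=A^{-1/2}VA^{1/2}$, then
$$T^{*n}T^n=A^{1/2}V^{*n}BV^nA^{1/2},\qquad T^{*n}T^n-A=A^{1/2}V^{*n}DV^nA^{1/2}.\tag{3.2}$$
Conversely, every $T$ that is similar to a unitary operator and has $A_{T,L}=A$ is of this form. Indeed, $A^{1/2}TA^{-1/2}$ is an invertible isometry by (2.3).

*Proof of Theorem 3.1.* The implication (ii) ⟹ (i) is clear, and (i) ⟹ (iii) is part of Theorem 2.1.

**(iii) ⟹ (ii).** Put $\kappa=\dim\mathcal H$. By (2.1), both $\mathcal H_D(]-\varepsilon,\infty[)$ and $\mathcal H_D(]-\infty,\varepsilon[)$ have dimension $\kappa$ for every $\varepsilon>0$. Lemma 2.5 gives a $D$-diagonal system $\{z_{k,\alpha}\colon k\ge0,\ \alpha<\kappa\}$ with $|\langle Dz_{k,\alpha},z_{k,\alpha}\rangle|<2^{-k}$.

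Keep only the vectors with $k\ge1$. Their orthogonal complement has dimension $\kappa$, since it contains the discarded ones. Choose in it an orthonormal basis $\{z_{k,\alpha}\colon k\le0,\ \alpha<\kappa\}$, and define the bilateral shift $V$ by $Vz_{k,\alpha}=z_{k+1,\alpha}$.

If $x$ is a linear combination of basis vectors with $|k|\le m$, then
$$|\langle DV^nx,V^nx\rangle|\le2^{m-n}\|x\|^2\qquad(n>m).$$
Hence $V^{*n}DV^n\to0$ in WOT, and (3.2) gives (ii).

**Modes of convergence.** If $\dim\mathcal H(]1-\delta,1+\delta[)=\kappa$ for all $\delta>0$, we may choose $z_{k,\alpha}\in\mathcal H_D(]-2^{-k},2^{-k}[)$ for $k\ge0$ above. Then $\|DV^nx\|\to0$ for every basis vector $x$, so the convergence holds in SOT.

Conversely, SOT convergence in (3.2) means that $\|DV^nz\|\to0$ for all $z$. Let $E$ be the projection onto $\mathcal H(]1-\delta,1+\delta[)$. Since $D$ commutes with $E$ and is bounded from below on $\ker E$, we get $\|EV^nz\|\to\|z\|$ for all $z$. Lemma 2.4 gives $\operatorname{rank}E=\kappa$.

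Finally, $\|V^{*n}DV^n\|=\|D\|$ for all $n$, so norm convergence forces $D=0$. ∎

Before proving the other two theorems we need one more lemma. For a unitary $V$ and a Banach limit $L$, define the positive unital linear map $\Phi_V$ by
$$\langle\Phi_V(X)x,y\rangle=\operatorname*{L-lim}_{n\to\infty}\langle XV^nx,V^ny\rangle.$$
By (3.2), the equation $A_{T,L}=A$ is equivalent to $\Phi_V(D)=0$. Point (ii) below is a form of Wiener's classical theorem on continuous measures.

**Lemma 3.4.** *Let $V$ be unitary, with eigenspaces $\mathcal E_\lambda$, and put $\mathcal G=(\bigoplus_\lambda\mathcal E_\lambda)^\perp$.*

- (i) *The subspaces $\mathcal G$ and $\mathcal E_\lambda$ reduce $\Phi_V(X)$, and $\langle\Phi_V(X)z,z\rangle=\langle Xz,z\rangle$ for $z\in\mathcal E_\lambda$.*
- (ii) *If $K$ is compact, then $\Phi_V(K)|\mathcal G=0$.*
- (iii) *If $V$ has no eigenvalues, there is an orthogonal projection $P$, with infinite dimensional range and kernel, such that $\Phi_V(P)=0$ for every Banach limit.*

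*Proof.* (i): By shift-invariance, $\Phi_V(X)$ and $\Phi_V(X)^*=\Phi_V(X^*)$ commute with $V$. This gives the first assertion, and the second is immediate.

(ii): By linearity and continuity we may assume that $K$ is a rank-one projection. For every finite orthonormal system $\{z_j\}$ we have $\sum_j\langle KV^nz_j,V^nz_j\rangle\le1$. Thus $\Phi_V(K)$ is a positive trace class operator. If it were non-zero on $\mathcal G$, it would have a non-zero finite dimensional eigenspace there. That eigenspace would be invariant for $V$, so $V$ would have an eigenvector in $\mathcal G$, which is impossible.

(iii): The spectral measure $F$ of $V$ has no atoms. Hence there are pairwise disjoint Borel sets $\Delta_1,\Delta_2,\dots$ and unit vectors $e_j\in\operatorname{ran}F(\Delta_j)$. Let $P$ be the projection onto $\bigvee_je_{2j}$.

Put $F_m=F(\bigcup_{j>m}\Delta_j)$. Then $P\le K_m+F_m$ with a finite rank projection $K_m$. Since $F_m$ commutes with $V$, point (ii) gives $0\le\Phi_V(P)\le F_m$. Finally, $F_m\to0$ in SOT. ∎

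Call a subspace *neutral* if $\langle Dz,z\rangle=0$ for all its vectors $z$. The plane rotations in the next proof are a familiar device for producing zero diagonals; compare [2].

*Proof of Theorem 3.2.* The implication (ii) ⟹ (i) is trivial. Put $\nu=\nu(A)$, and note that $\ker D=\ker(A-I)$. We will use $D$ only through properties that do not change when it is replaced by $-D$. So we may assume that $\dim\mathcal H_D(]-\infty,0[)=\nu$.

**(i) ⟹ (iii).** Condition (2.2) follows from Theorem 2.1. Let $\nu<\infty$. The unitary operator $V=A^{1/2}TA^{-1/2}$ is similar to $U$, so its eigenspaces $\mathcal E_\lambda$ have dimensions $m_\lambda$. They are neutral by Lemma 3.4(i), because $\Phi_V(D)=0$.

The subspace $\mathcal E_\lambda\cap\mathcal H_D([0,\infty[)$ has dimension at least $m_\lambda-\nu$. It is neutral and $D$ is positive on $\mathcal H_D([0,\infty[)$, so it lies in $\ker D$. These subspaces are mutually orthogonal, and (3.1) follows.

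**(iii) ⟹ (ii).** First we find mutually orthogonal subspaces $\mathcal E_\lambda$ ($\lambda\in\sigma_p(U)$) and $\mathcal F$ with the following properties:

- $\mathcal E_\lambda$ is neutral and has dimension $m_\lambda$,
- $\mathcal F$ is infinite dimensional and the compression of $D$ to $\mathcal F$ is compact.

*Case 1: $\nu=\infty$ or $\dim\ker D=\infty$.* Lemma 2.5 with $J=\{0\}$ gives an infinite dimensional neutral subspace. Since $\sigma_p(U)$ is countable, all the required subspaces can be chosen inside it.

*Case 2: both dimensions are finite.* By (2.2), $\mathcal H_D(]-\infty,\varepsilon[)$ is infinite dimensional for every $\varepsilon>0$. Hence so is $\mathcal H_D(]0,\varepsilon[)$.

Let $u_1,\dots,u_\nu$ be an orthonormal basis of $\mathcal H_D(]-\infty,0[)$ consisting of eigenvectors of $D$. Choose $b>0$ such that their eigenvalues are at most $-b$. By Lemma 2.5(ii) there is a $D$-diagonal system
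$$g_{i,j}\in\mathcal H_D(]0,2^{-j}b[)\qquad(0\le i\le\nu,\ j\in\mathbb N).$$
Put $\mathcal F=\bigvee_jg_{0,j}$. The compression of $D$ to $\mathcal F$ is compact.

For $1\le i\le\nu$ we construct unit vectors $v_{i,j}$ and $w_{i,j}$ recursively, starting from $w_{i,0}=u_i$. Suppose that $\langle Dw_{i,j-1},w_{i,j-1}\rangle<0$. The form of $D$ takes both signs on the plane spanned by $w_{i,j-1}$ and $g_{i,j}$. So this plane has an orthonormal basis $v_{i,j},w_{i,j}$ with $\langle Dv_{i,j},v_{i,j}\rangle=0$. By the invariance of the trace and induction,
$$\langle Dw_{i,j},w_{i,j}\rangle=\langle Du_i,u_i\rangle+\sum_{l=1}^j\langle Dg_{i,l},g_{i,l}\rangle<0,$$
so the recursion continues.

The $v_{i,j}$ are orthonormal and orthogonal to $\mathcal F\oplus\ker D$. Moreover, $\langle Dv_{i,j},v_{i',j}\rangle=0$ for $i\ne i'$, because the $u_i$ and $g_{i,j}$ together form a $D$-diagonal system. Thus the subspaces $\mathcal V_j=\bigvee_{i=1}^\nu v_{i,j}$ are neutral, $\nu$-dimensional and mutually orthogonal.

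Enumerate the eigenvalues of $U$ as $\lambda_1,\lambda_2,\dots$. Let $\mathcal E_{\lambda_j}$ be the sum of a subspace of $\mathcal V_j$ of dimension $\min\{m_{\lambda_j},\nu\}$ and a subspace of $\ker D$ of dimension $\max\{m_{\lambda_j}-\nu,0\}$. By (3.1) the latter subspaces can be chosen mutually orthogonal. This completes Case 2.

In both cases put $\mathcal G=(\bigoplus_\lambda\mathcal E_\lambda)^\perp$. Shrinking $\mathcal F$ if necessary, we may assume that $\mathcal G\ominus\mathcal F$ is infinite dimensional. Let $P$ be the projection onto $\mathcal G\ominus\mathcal F$.

Let $U_c$ be the restriction of $U$ to the orthogonal complement of its eigenvectors. It acts on a non-zero space and has no eigenvalues. By Lemma 3.4(iii) there is a unitary $V_c\in\mathcal B(\mathcal G)$, unitarily equivalent to $U_c$, such that
$$\operatorname*{L-lim}_{n\to\infty}\|PV_c^nz\|^2=0\qquad(z\in\mathcal G)$$
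for every $L$. The operator $V=\big(\bigoplus_\lambda\lambda I_{\mathcal E_\lambda}\big)\oplus V_c$ is unitarily equivalent to $U$.

By Lemma 3.4(i), $\Phi_V(D)$ vanishes on each $\mathcal E_\lambda$. Let $K=P_{\mathcal F}DP_{\mathcal F}$, where $P_{\mathcal F}$ is the projection onto $\mathcal F$. For $z\in\mathcal G$ we have
$$|\langle(D-K)V^nz,V^nz\rangle|\le2\|D\|\,\|z\|\,\|PV^nz\|.$$
The $L$-limit of the right-hand side is $0$ by the Cauchy–Schwarz inequality. Since $K$ is compact, Lemma 3.4(ii) shows that $\Phi_V(D)$ also vanishes on $\mathcal G$. Therefore $T=A^{-1/2}VA^{1/2}$ satisfies (ii). ∎

*Proof of Theorem 3.3.* Write $\rho=\underline r(A)$ and $\rho_e=\underline r_e(A)$.

(i): Put $M=\sup_n\|T^n\|$. Clearly $\|A\|\le M^2$, and $\rho_e\le1$ by Theorem 2.1. By (3.2), $V^{*n}BV^n\le M^2B$. Taking inverses and conjugating, we get $V^nAV^{*n}\le M^2A$. Hence
$$C:=\Phi_{V^*}(A)\le M^2A.$$

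Apply Lemma 3.4 to $V^*$. A unit eigenvector $z$ of $V$ satisfies $\langle Bz,z\rangle=1$, since $\Phi_V(D)=0$. So
$$\langle Cz,z\rangle=\langle Az,z\rangle\ge\langle Bz,z\rangle^{-1}=1\ge\rho_e.$$
Further, $A\ge\rho_eI-K$ with a compact $K$, so $C\ge\rho_eI$ on $\mathcal G$ as well. Thus $\rho_eI\le C\le M^2A$, which gives $\rho_e\le M^2\rho$.

(ii): Fix $\varepsilon>0$. Put $b_k=1$ for $k>0$ and $b_k=1/\rho_e$ for $k<0$. These numbers belong to $\sigma_e(B)$. By Lemma 2.5(ii) there are orthonormal vectors $z_{k,j}$ ($k\in\mathbb Z\setminus\{0\}$, $j\in\mathbb N$) with
$$\|(B-b_kI)z_{k,j}\|\le\varepsilon2^{-|k|-j},$$
whose orthogonal complement $\mathcal Z_0$ is infinite dimensional. Choose an orthonormal basis $\{z_{0,j}\}$ of $\mathcal Z_0$, put $\mathcal Z_k=\bigvee_jz_{k,j}$, and let $Vz_{k,j}=z_{k+1,j}$. Then $DV^n\to0$ in SOT. So $T=A^{-1/2}VA^{1/2}$ satisfies $T^{*n}T^n\to A$ in SOT.

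Let $P_0$ be the projection onto $\mathcal Z_0$. Let $B'$ be the block-diagonal operator which is $b_kI$ on $\mathcal Z_k$ for $k\ne0$, and $P_0B|\mathcal Z_0$ on $\mathcal Z_0$. Since $P_0(B-B')P_0=0$,
$$\|B-B'\|\le2\|(B-B')(I-P_0)\|\le4\varepsilon.$$

The block of $B'$ on $\mathcal Z_0$ lies between $I/\|A\|$ and $I/\rho$. Comparing the blocks with indices $k+n$ and $k$, we obtain
$$V^{*n}B'V^n\le\max\{1,\ \rho_e,\ \rho_e/\rho,\ \|A\|\}\,B'=\mu B'.$$
Hence $V^{*n}BV^n\le\mu B+4\varepsilon(\mu+1)I$. By (3.2), $\|T^n\|^2\le\mu+4\varepsilon(\mu+1)\|A\|$, and it remains to take $\varepsilon$ small enough. ∎

We finish with an example that compares the two sections.

**Example 3.5.** Let $0<t<1$ and $A=t\oplus I$ on $\mathbb C\oplus\ell^2$. This operator is the uniform asymptotic limit of a contraction. By Theorem 3.2 it also arises from the similarity orbit of every non-diagonal unitary operator. However, among all $T$ that are similar to unitary operators and have limit $A$, the infimum of $\sup_n\|T^n\|^2$ is exactly $1/t$.

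Two refinements are not settled here: the analogue of Theorem 3.2 for diagonal unitary operators, and the optimal constant in Theorem 3.3 when $1\notin\sigma_e(A)$.

## Bibliography

[1] J.-C. Bourin, Compressions and pinchings, *J. Operator Theory* **50** (2003), 211–220.

[2] P. Fan, On the diagonal of an operator, *Trans. Amer. Math. Soc.* **283** (1984), 239–251.

[3] P. A. Fillmore, J. G. Stampfli and J. P. Williams, On the essential numerical range, the essential spectrum, and a problem of Halmos, *Acta Sci. Math. (Szeged)* **33** (1972), 179–192.

[4] Gy. P. Gehér, Positive operators arising asymptotically from contractions, *Acta Sci. Math. (Szeged)* **79** (2013), 273–287.

[5] Gy. P. Gehér, Characterization of Cesàro and $L$-asymptotic limits of matrices, *Linear Multilinear Algebra* **63** (2015); arXiv:1407.1275.

[6] Gy. P. Gehér, Asymptotic limits of operators similar to normal operators, *Proc. Amer. Math. Soc.* **143** (2015), 4823–4834; arXiv:1407.0525.

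[7] Gy. P. Gehér, *Asymptotic behaviour of Hilbert space operators with applications*, Ph.D. dissertation, University of Szeged, 2014; arXiv:1505.07205.

[8] L. Kérchy, Isometric asymptotes of power bounded operators, *Indiana Univ. Math. J.* **38** (1989), 173–188.

[9] C. S. Kubrusly and B. P. Duggal, Asymptotic limits, Banach limits, and Cesàro means, *Adv. Math. Sci. Appl.* **29** (2020), 145–170.

[10] B. Sz.-Nagy, On uniformly bounded linear transformations in Hilbert space, *Acta Univ. Szeged. Sect. Sci. Math.* **11** (1947), 152–157.
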